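\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{{\partial\Omega}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp resolvent estimates for damped-undamped plates]{Sharp resolvent estimates and Gevrey regularity for damped-undamped plate equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

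\begin{abstract}
We study a clamped plate which is structurally damped in only a part of the domain. In every dimension and under the geometric control condition, the resolvent is shown to decay like $|\lambda|^{-1/2}$ on the imaginary axis, even if the damping jumps across an interface. This rate is optimal, and it yields exponential stability and Gevrey regularity of order two. For smooth closed interfaces and finite order of contact, geometric control is also necessary for it. For merely bounded damping the semigroup is still of Gevrey class, and under a multiplier condition the optimal exponent is $1/4$.
\end{abstract}

\subjclass[2020]{74K20; 35B40; 35B65; 47D06}
\keywords{Plate equation, transmission problem, exponential stability, Gevrey semigroup, geometric control}
\maketitle

\section{Introduction}

This paper is concerned with a vibrating plate made of two materials, only one of which is structurally damped. Such systems model the suppression of vibrations by a dissipative patch. The undamped plate generates a unitary group, whereas damping of the whole plate leads to an analytic and exponentially stable semigroup, see \cite{CT}. How much of the parabolic behaviour survives in the coupled system can be read off from the exponent $\gamma$ in the estimate
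\begin{equation}\label{res}
\|(i\lambda-\A)^{-1}\|\le C(1+|\lambda|)^{-\gamma}\quad(\lambda\in\R)
\end{equation}
for the generator $\A$. Here $\gamma=0$ means exponential stability, $\gamma=1$ means analyticity, and the values in between give Gevrey regularity.

Denk and Kammerlander \cite{DK} proved \eqref{res} with $\gamma=0$ in dimension $n\le4$, when the damped part surrounds the undamped one. Without a geometric condition, logarithmic decay was obtained in \cite{AHR}. For a beam with discontinuous damping, Caggio and Dell'Oro \cite{CD} showed that the semigroup is of Gevrey class $s>24$ (see \cite{MNS} for beams with Kelvin--Voigt damping). In higher dimensions, the best exponent known to us is $\gamma=2/5$. It is due to Lasiecka and Tebou; we know their result from \cite{AHT}, where it is extended to a pair of plates. It is obtained under the piecewise multiplier condition of \cite{Liu} for $C^2$-coefficients which vanish in a controlled way, so that jumps are excluded. For bounded coefficients in the same geometry, \cite{AHT} proves exponential stability. We are not aware of an earlier estimate with $\gamma>0$ for discontinuous damping and $n\ge2$.

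Closely related is the wave equation with localized Kelvin--Voigt damping, which was studied by means of semiclassical measures in \cite{BC} and, for piecewise smooth damping, in \cite{BS}. We use the same kind of contradiction argument, going back to \cite{GL} and \cite{Leb}.

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded $C^4$-domain with outer unit normal $\nu$. Let $0\le a\in L^\infty(\Omega)$, and assume that $a\ge a_0>0$ almost everywhere on a non-empty relatively open set $\omega\subset\overline\Omega$. We consider
\begin{equation}\label{plate}
\begin{aligned}
\partial_t^2u+\Delta^2u-\div(a\nabla\partial_tu)&=0&&\text{in }(0,\infty)\times\Omega,\\
u=\partial_\nu u&=0&&\text{on }(0,\infty)\times\pO.
\end{aligned}
\end{equation}
The energy $E=\frac12\int_\Omega(|\partial_tu|^2+|\Delta u|^2)\,dx$ satisfies $E'=-\int_\Omega a|\nabla\partial_tu|^2\,dx$. If an interface $\Gamma$ divides $\Omega$ into $\Omega_1$ and $\Omega_2$ and $a=\rho\one_{\Omega_1}$ with $\rho>0$, then \eqref{plate} is the transmission problem of \cite{DK}, where $\overline{\Omega_2}\subset\Omega$ is assumed. We work under either of the following geometric conditions.
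\begin{itemize}
\item[(M)] There is a real vector field $X\in C^\infty(\overline\Omega)$ such that $X\cdot\nu\le0$ on $\pO$ and $DX+DX^\top$ is positive definite on $\overline\Omega\setminus\omega$.
\item[(GCC)] $\pO$ is of class $C^\infty$, and every generalized ray in $\overline\Omega$, defined for all times, meets $\omega$.
\end{itemize}
Condition (M) holds if $\pO\subset\omega$ (take $X=\psi x$ with a cut-off $\psi$), more generally under the piecewise multiplier condition, and always if $n=1$. The second condition is that of Bardos, Lebeau and Rauch \cite{BLR}. Concerning the coefficient, we distinguish two classes.
\begin{itemize}
\item[(R)] There are finitely many bounded functions $c_j\in C^{1/2}(\R^n)$ and open sets $G_j\subset\R^n$ with compact, possibly empty, boundary of class $C^{1,1/2}$ such that $C^{-1}a\le\sum_j|c_j|^2\one_{G_j}\le Ca$ almost everywhere in $\Omega$.
\item[(L)] The same holds with Lipschitz boundaries $\partial G_j$.
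\end{itemize}
Condition (R) covers the coefficient of \cite{DK} and all non-negative Lipschitz functions. The interfaces may meet $\pO$ in an arbitrary way.

Theorem~\ref{main} below states that \eqref{res} holds with $\gamma=\frac12$ if (R) and one of the geometric conditions are satisfied. For the system of \cite{DK}, in any dimension, we obtain in this way the two-sided bound
\[
c(1+|\lambda|)^{-1/2}\le\|(i\lambda-\A)^{-1}\|\le C(1+|\lambda|)^{-1/2}\quad(\lambda\in\R).
\]
Its semigroup is therefore exponentially stable and of Gevrey order $2$, but not analytic. Under (L) we get every $\gamma<\frac12$. For arbitrary $a$ we get $\gamma=\frac14$ under (M) and some $\gamma>0$ under (GCC). The exponents $\frac12$ and $\frac14$ are optimal (Theorem~\ref{sharp}). For a smooth closed interface and finite order of contact, \eqref{res} with $\gamma=\frac12$ is equivalent to (GCC) (Theorem~\ref{nec}).

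Section~2 reduces \eqref{res} to a scalar semiclassical estimate. The central difficulty is that the dissipation controls only $a^{1/2}\nabla u$, while every multiplier produces higher derivatives in the damped part. These are estimated in Section~3. Propagation at the clamped boundary is treated in Section~4, the main result is proved in Section~5, and Section~6 deals with its optimality.

\section{The first-order system and its spectrum}

On $\HH:=H_0^2(\Omega)\times L^2(\Omega)$, with norm $(\|\Delta u\|^2+\|v\|^2)^{1/2}$, we define
\begin{gather*}
D(\A):=\{(u,v)\in H_0^2(\Omega)^2:\Delta^2u-\div(a\nabla v)\in L^2(\Omega)\},\\
\A(u,v):=(v,-\Delta^2u+\div(a\nabla v)).
\end{gather*}
For $a=\rho\one_{\Omega_1}$ this is the operator of \cite{DK}, and the first lemma follows the lines of Section~2 there.

\begin{lemma}\label{gen}
The operator $\A$ generates a contraction semigroup $(\TT(t))_{t\ge0}$, has compact resolvent, and has no spectrum on $i\R$.
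\end{lemma}

\begin{proof}
For $U=(u,v)\in D(\A)$ we have $\Re\langle\A U,U\rangle=-\|a^{1/2}\nabla v\|^2$. The equation $\A U=(f,g)$ means $v=f$ and $\Delta^2u=\div(a\nabla f)-g\in H^{-1}(\Omega)$. Hence $\A$ has a compact inverse, and the Lumer--Phillips theorem applies. If $\A U=i\lambda U$ with $\lambda\in\R\setminus\{0\}$, then $a\nabla u=0$, so $\Delta^2u=\lambda^2u$. Thus $u$ is real analytic and $\nabla u=0$ in $\omega$, which gives $u=0$.
\end{proof}

Let $0<h\le1$ and $D:=-i\partial$. We put $\|u\|_{m,G}^2:=\sum_{|\alpha|\le m}\|(h\partial)^\alpha u\|_{L^2(G)}^2$. The index $m=0$ is omitted, and so is $G$ if it is the domain of the function. By $\|\cdot\|_{-m}$ we denote the norm dual to $\|\cdot\|_m$ on $H_0^m(\Omega)$. The symbol $\lesssim$ means an inequality up to a constant independent of $h$ and of the functions involved. Set
\[
P_0:=h^4\Delta^2-1,\qquad Pu:=P_0u-ih^2\div(a\nabla u)\qquad(u\in H_0^2(\Omega)).
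\]
We will use the trace inequality $\|u\|_\pO\lesssim h^{-1/2}\|u\|_1$ and the elliptic estimate
\begin{equation}\label{ell}
\|u\|_{m+4}\lesssim\|P_0u\|_m+\|u\|\quad(u\in H_0^2(\Omega)).
\end{equation}
The latter holds for $m=-2,-1,0$, and for all $m\ge-2$ if $\pO$ is smooth. Both follow from the usual local estimates after the scaling $x\mapsto x/h$. Imaginary and real part of $\langle Pu,u\rangle$ give
\begin{equation}\label{diss}
\|a^{1/2}h\nabla u\|^2\le\|Pu\|\,\|u\|,\qquad\|u\|_2\lesssim\|Pu\|+\|u\|.
\end{equation}
The operator $P\colon H_0^2(\Omega)\to H^{-2}(\Omega)$ is Fredholm of index zero and, as above, injective. Let $\Lambda(h)$ be the norm of $P^{-1}$ in $L^2(\Omega)$.

\begin{lemma}\label{red}
For $\lambda=\pm h^{-2}$ we have $h^2\Lambda(h)\le\|(i\lambda-\A)^{-1}\|\lesssim h^2(1+\Lambda(h))$.
\end{lemma}

\begin{proof}
By complex conjugation we may take $\lambda>0$. The equation $(i\lambda-\A)(u,v)=(f,g)$ is equivalent to
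\[
u=-ih^2(v+f),\qquad Pv=h^2(ig-h^2\Delta^2f).
\]
The choice $f=0$ gives the lower bound. By coercivity, $S:=(P+2)^{-1}$ satisfies $\|SF\|_2\lesssim\|F\|_{-2}$. Since $P^{-1}=S+2S^2+4SP^{-1}S$, we get $\|v\|_2\lesssim h^2(1+\Lambda(h))\|(f,g)\|_\HH$, and the upper bound follows.
\end{proof}

\begin{remark}\label{proj}
Let $\Pi$ be the spectral projection of the clamped operator $h^4\Delta^2$ for $[0,2]$. By \eqref{ell}, the norms $\|\cdot\|_m$ with $-2\le m\le4$ (all $m\ge-2$ if $\pO$ is smooth) are uniformly equivalent on $\ran\Pi$. For $u\in H^3(\Omega)\cap H_0^2(\Omega)$ and $r:=u-\Pi u$ we have $\|P_0\Pi u\|^2=\langle P_0u,P_0\Pi u\rangle$ and $\|r\|_2^2\lesssim\langle P_0r,r\rangle=\langle P_0u,r\rangle$. Together with \eqref{ell}, this shows
\begin{equation}\label{pi}
\|u-\Pi u\|_3+\|P_0\Pi u\|\lesssim\|P_0u\|_{-1}.
\end{equation}
\end{remark}

\section{A priori estimates in the damped part}

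We begin with a form of Rellich's identity, cf.\ \cite[Lemma~4.1]{DK}. For a real vector field $X\in C^\infty(\overline\Omega)$, let $Q_X:=-ih(X\cdot\nabla+\frac12\div X)$.

\begin{lemma}\label{rellich}
For $u\in H^3(\Omega)\cap H_0^2(\Omega)$,
\begin{align*}
\frac2h\Im\langle P_0u,Q_Xu\rangle&=4h^4\Re\sum_{j,k,l}\int_\Omega\partial_jX_k\,\partial_j\partial_lu\,\partial_k\partial_l\bar u\,dx\\
&\quad-\int_\pO(X\cdot\nu)|h^2\Delta u|^2\,dS+O(h\|u\|_2^2).
\end{align*}
\end{lemma}

\begin{proof}
On $\pO$ we have $Q_Xu=0$ and $\partial_\nu Q_Xu=-ih(X\cdot\nu)\Delta u$. Therefore
\[
\langle\Delta^2u,Q_Xu\rangle=\langle\Delta u,Q_X\Delta u\rangle+\langle\Delta u,[\Delta,Q_X]u\rangle-ih\int_\pO(X\cdot\nu)|\Delta u|^2\,dS.
\]
The first term has imaginary part $\frac h2\int_\pO(X\cdot\nu)|\Delta u|^2\,dS$, and $\langle u,Q_Xu\rangle$ is real. The principal part of $[\Delta,Q_X]$ is $-2ih\sum\partial_jX_k\,\partial_j\partial_k$. Two integrations by parts, justified by density of $C_0^\infty(\Omega)$ in $H_0^2(\Omega)$, bring its contribution into the stated form.
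\end{proof}

The next two lemmas allow us to gain derivatives under the weight $a$. The first one needs no regularity of $a$.

\begin{lemma}\label{rough}
For $u\in H^2(\Omega)$ we have $\|a^{1/2}h\nabla u\|\lesssim\|a^{1/2}u\|^{1/3}\|u\|_2^{2/3}$.
\end{lemma}

\begin{proof}
Extend $u$ to $\R^n$, extend $a$ by zero, and rescale to $h=1$. We may assume that $u$ is real and $a\le1$. Let $I$ be a unit segment parallel to a coordinate axis and $K:=\|u\|_{H^2(I)}$, so that $|u'|\lesssim K$ on $I$. For $\eta>0$, let $u_\eta$ be the truncation of $u$ at the levels $\pm\eta K$. Then
\[
\int_{I\cap\{|u|<\eta K\}}|u'|^2=\int_Iu'u_\eta'=[u'u_\eta]_{\partial I}-\int_Iu''u_\eta\lesssim\eta K^2.
\]
On the rest of $I$ we have $|u'|\lesssim|u|/\eta$. Hence $\int_Ia|u'|^2\lesssim\eta K^2+\eta^{-2}\int_Ia|u|^2$. Sum over the segments of a line, integrate over parallel lines, and optimize in $\eta$.
\end{proof}

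\begin{lemma}\label{band}
Let $G\subset\R^n$ be open with compact boundary, let $c\in C^{1/2}(\R^n)$ be bounded, and let $v\in L^2(\R^n)$ with $\supp\hat v\subset\{|\xi|\le2/h\}$. Let $\alpha$ be any multi-index.

a) If $\partial G$ is of class $C^{1,1/2}$, then
\[
\|c(h\partial)^\alpha v\|_G\lesssim\|cv\|_G+\|(h^2\Delta+1)v\|+h^{1/2}\|v\|.
\]

b) If $\partial G$ is Lipschitz and $0<\theta<1$, then
\[
\|c(h\partial)^\alpha v\|_G\lesssim(\|cv\|_G+h^{1/2}\|v\|)^{1-\theta}\|v\|^\theta.
\]
\end{lemma}

\begin{proof}
\textbf{(i)} \textit{Reduction.} After absorbing a partition of unity into $c$, we may assume that $G=\R^n$ or $G=\{x_n>\varphi(x')\}$. Here $\nabla\varphi$ is bounded and, in case a), belongs to $C^{1/2}(\R^{n-1})$. Let $\chi_1\in C_0^\infty(\{|\xi|<3\})$ equal $1$ for $|\xi|\le2$, and put $z:=\chi_1(hD)(cv)$. By Schur's test,
\[
\|(h\partial)^\alpha z-c(h\partial)^\alpha v\|=\|[(h\partial)^\alpha\chi_1(hD),c]v\|\lesssim h^{1/2}\|v\|.
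\]
It thus suffices to prove both estimates for $c=1$ and for $z$ in place of $v$. For $G=\R^n$ they follow from $\|z\|_m\lesssim\|z\|$. Part b) follows from this bound and the interpolation inequality $\|z\|_{k,G}\lesssim\|z\|_G^{1-k/m}\|z\|_{m,G}^{k/m}$ with $m$ large. For a), by induction on $|\alpha|$, it is enough to show
\begin{equation}\label{first}
\|h\nabla z\|_G\lesssim\|z\|_G+\|h^2\Delta z\|_G+h^{1/2}\|z\|
\end{equation}
whenever $\supp\hat z\subset\{|\xi|\le3/h\}$.

\textbf{(ii)} \textit{Tangential derivatives.} For $j<n$ let $Y_j:=\partial_j+(\partial_j\varphi)\partial_n$. Choose a Schwartz function $K$ with $\int K(s)e^{is\tau}\,ds=i\tau$ for $|\tau|\le3(1+\|\nabla\varphi\|_\infty)$. By Fourier inversion,
\[
hY_jz(x)=\int_\R K(s)\,z\big(x'+hse_j,\,x_n+hs\,\partial_j\varphi(x')\big)\,ds.
\]
We replace the argument of $z$ by
\[
\Phi_s(x):=\big(x'+hse_j,\,x_n+\varphi(x'+hse_j)-\varphi(x')\big).
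\]
This is a vertical shift of size $O(|hs|^{3/2})$ which does not depend on $x_n$. The error in $L^2(\R^n)$ is therefore $O(|hs|^{3/2}\|\partial_nz\|)=O(h^{1/2}|s|^{3/2}\|z\|)$. As $\Phi_s$ preserves $G$ and Lebesgue measure, we obtain
\begin{equation}\label{tang}
\|hY_jz\|_G\lesssim\|z\|_G+h^{1/2}\|z\|.
\end{equation}

\textbf{(iii)} \textit{The transversal derivative.} We have
\[
(1+|\nabla\varphi|^2)\partial_n^2z=\Delta z-\sum_{j<n}\big(Y_j\partial_jz-(\partial_j\varphi)Y_j\partial_nz\big).
\]
Applying \eqref{tang} to the components of $h\nabla z$ gives
\[
\|h^2\partial_n^2z\|_G\lesssim\|h^2\Delta z\|_G+\|h\nabla z\|_G+h^{1/2}\|z\|.
\]
Interpolation on vertical half-lines yields $\|h\partial_nz\|_G\le\eta\|h^2\partial_n^2z\|_G+C_\eta\|z\|_G$. For small $\eta$, these two estimates and \eqref{tang} imply \eqref{first}.
\end{proof}

To apply Lemma~\ref{band}, we show that a clamped function, extended by zero, almost solves the Helmholtz equation in $\R^n$. For $u\in H^3(\Omega)\cap H_0^2(\Omega)$, let $\tilde u\in H^2(\R^n)$ be this extension, and let
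\[
N(u):=\|u\|+\|h^2\Delta u\|_\pO+h^{-1/2}\|P_0u\|_{-1}.
\]
Fix $\chi\in C_0^\infty(\{|\xi|<2\})$ with $\chi=1$ for $|\xi|\le\frac32$.

\begin{lemma}\label{helm}
Let $u\in H^3(\Omega)\cap H_0^2(\Omega)$ and $v:=\chi(hD)\tilde u$.

a) We have $\|(h^2\Delta+1)\tilde u\|+\|\tilde u-v\|_2\lesssim h^{1/2}N(u)$.

b) If $\pO$ is smooth and $u\in\ran\Pi$, then $\|u-v\|_{m,\Omega}\lesssim h^{1/2}N(u)$ and $\|(h\partial)^\alpha u\|_\pO\lesssim N(u)$ for all $m$ and $\alpha$.
\end{lemma}

\begin{proof}
a) The function $q:=(h^2\Delta+1)u$ satisfies $(h^2\Delta-1)q=P_0u$ in $\Omega$ and $q=h^2\Delta u$ on $\pO$. Let $y\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $(h^2\Delta-1)y=q$, so that $\|y\|_2\lesssim\|q\|$. Then
\[
\|q\|^2=\langle P_0u,y\rangle+h\int_\pO q\,h\partial_\nu\bar y\,dS\lesssim h^{1/2}N(u)\|q\|.
\]
As $\tilde u\in H^2(\R^n)$, the function $(h^2\Delta+1)\tilde u$ is the trivial extension of $q$. The bound for $\tilde u-v$ follows because $|\xi|^2-1\gtrsim|\xi|^2+1$ on $\supp(1-\chi)$.

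b) Let $G:=\R^n\setminus\overline\Omega$. By a), $\|v\|_G\lesssim h^{1/2}N(u)$, and Lemma~\ref{band}~a) gives the same bound for $\|v\|_{m,G}$. Let $v^*$ be the Stein extension of $v|_G$ to $\R^n$. Then $\|v^*\|_m\lesssim h^{1/2}N(u)$ for all $m$, and $v-v^*$ vanishes to infinite order on $\pO$. Thus $y:=u-v+v^*$ belongs to $H_0^2(\Omega)$. By a) and Remark~\ref{proj}, $\|y\|+\|P_0y\|_m\lesssim h^{1/2}N(u)$, so \eqref{ell} yields $\|y\|_m\lesssim h^{1/2}N(u)$ for all $m$. Both assertions follow, since the derivatives of $u$ and $y$ have the same traces.
\end{proof}

We can now prove the main estimate of this section. No geometric condition is needed for it.

\begin{proposition}\label{apriori}
Assume that one of the following cases occurs:
\begin{itemize}
\item[(1)] $\gamma=\frac12$, and $a$ satisfies \textup{(R)};
\item[(2)] $0<\gamma<\frac12$, and $a$ satisfies \textup{(L)};
\item[(3)] $\gamma=\frac14$, and $a$ is arbitrary.
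\end{itemize}
Let $u\in H_0^2(\Omega)$ with $\|u\|\le1$ and $\eps:=\|Pu\|\le h^{2-2\gamma}$.

a) We have $\|u\|_3+N(u)\lesssim1$ and $\|a^{1/2}(h\partial)^\alpha u\|\lesssim h^\gamma$ for $|\alpha|=1,2$.

b) If $\pO$ is smooth, then $w:=\Pi u$ satisfies $\|u-w\|_3+\|P_0w\|\lesssim\eps^{1/2}$ and $N(w)\lesssim1$. For all $|\alpha|\ge1$,
\[
\|a^{1/2}(h\partial)^\alpha w\|\lesssim\begin{cases}h^\gamma&\text{in cases (1) and (2)},\\h^{3^{1-|\alpha|}/2}&\text{in case (3)}.\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{diss}, $\|a^{1/2}h\nabla u\|\le\eps^{1/2}\le h^{1-\gamma}\le h^{1/2}$. Hence $\|P_0u\|_{-1}\lesssim\eps^{1/2}$, $\|u\|_3\lesssim1$ and $N(u)\lesssim1+\|h^2\Delta u\|_\pO$.

\textbf{(i)} \textit{Second derivatives.} We claim that
\begin{equation}\label{second}
\|a^{1/2}(h\partial)^\alpha u\|\lesssim h^\gamma(1+N(u))\quad(|\alpha|=1,2).
\end{equation}
In case (3), Lemma~\ref{rough} applied to $h\nabla u$ gives the bound $\eps^{1/6}\le h^{1/4}$. In cases (1) and (2), let $v:=\chi(hD)\tilde u$. By Lemma~\ref{helm}~a),
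\[
\|c_jh\nabla v\|_{G_j}+\|(h^2\Delta+1)v\|\lesssim h^{1/2}(1+N(u)).
\]
Lemma~\ref{band}, applied to $h\nabla v$ with $\theta=1-2\gamma$ in case (2), shows that
\[
\|c_j(h\partial)^\alpha v\|_{G_j}\lesssim h^\gamma(1+N(u))\quad(|\alpha|\ge1).
\]
Now \eqref{second} follows from the bound for $\|\tilde u-v\|_2$.

\textbf{(ii)} \textit{The boundary term.} For every $X$, the definition of $P$ and \eqref{second} give
\begin{equation}\label{mult}
|\langle P_0u,Q_Xu\rangle|\lesssim\eps+\eps^{1/2}h^\gamma(1+N(u)).
\end{equation}
The right-hand side is $\lesssim h(1+N(u))$. Lemma~\ref{rellich} with $X\cdot\nu\ge1$ therefore yields $N(u)^2\lesssim1+N(u)$. This proves a).

\textbf{(iii)} \textit{Higher derivatives.} The first estimate in b) is \eqref{pi}. It implies $N(w)\lesssim1$, by the trace inequality, and $\|a^{1/2}h\nabla w\|\lesssim h^{1/2}$. In cases (1) and (2) we repeat step (i) for $w$, now using Lemma~\ref{helm}~b). In case (3) we iterate Lemma~\ref{rough}, noting that $\|w\|_m\lesssim1$ for all $m$.
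\end{proof}

\section{Propagation at the clamped boundary}

In this section $\pO$ is smooth and $n\ge2$. Generalized rays $s\mapsto(x(s),\xi(s))\in\overline\Omega\times S^{n-1}$ are understood in the sense of Melrose and Sj\"ostrand and have unit speed, see \cite[Section~24.3]{Ho}. Near $\pO$ we extend $\nu$ as the gradient of the signed distance and write $\xi=\xi'+\xi_\nu\nu$ with $\xi'\perp\nu$. We quote the main theorem of Burq, Dehman and Le Rousseau \cite{BDL}, specialized to the Euclidean metric and to a fixed time frequency. For smooth boundaries it goes back to \cite{GL} and \cite{Leb}.

\begin{theorem}\label{bdl}
Let $\mu$ and $\sigma$ be non-negative Radon measures on $\R\times\overline\Omega\times S^{n-1}$ and on $\R\times\{(x,\xi')\in T^*\pO:|\xi'|\le1\}$, respectively. Put $\zeta:=(1-|\xi'|^2)^{1/2}$ and assume that
\begin{equation}\label{transport}
\int(\partial_s+\xi\cdot\nabla_x)b\,d\mu=\int\frac{b(s,x,\xi'+\zeta\nu)-b(s,x,\xi'-\zeta\nu)}{2\zeta}\,d\sigma
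\end{equation}
for all $b\in C_0^1(\R^{1+2n})$, where the quotient means $\nu\cdot\nabla_\xi b$ if $\zeta=0$. Then $\supp\mu$ is a union of (closed) graphs of generalized rays defined on $\R$.
\end{theorem}

Equation \eqref{transport} was found in \cite{GL} for the Dirichlet Laplacian. We show that it also governs the clamped plate, using only differential operators as multipliers. We call a formally symmetric semiclassical differential operator $Q$ with smooth coefficients on $\overline\Omega$ \emph{admissible} if near $\pO$ it has the form $Q_0+Q_1hD_\nu$, where $Q_0$ and $Q_1$ differentiate only along the level sets of the distance. For semiclassical measures we refer to \cite[Chapter~5]{Zw}; the variable $s$ acts as a parameter.

\begin{proposition}\label{prop}
Let $h\to0$ along a sequence, and let $w=w_h\in C^1(\R;\ran\Pi)$ with $\|w(s)\|=1$. Assume that $s\mapsto N(w(s))$ is bounded in $L^2_{\rm loc}(\R)$ and that
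\begin{equation}\label{hyp}
4\frac d{ds}\langle w,Qw\rangle-\frac2h\Im\langle P_0w,Qw\rangle\to0\quad\text{in }L^1_{\rm loc}(\R)
\end{equation}
for every admissible $Q$. Then, along a subsequence, $\tilde w$ and $\phi:=\frac12h^2\Delta w|_\pO$ have semiclassical measures $\mu$ and $\sigma$ which satisfy the assumptions of Theorem~\ref{bdl}. The marginal of $\mu$ in $s$ is Lebesgue measure.
\end{proposition}

\begin{proof}
By Lemma~\ref{helm}, $\mu$ is supported in $\R\times\overline\Omega\times S^{n-1}$, and
\[
\int\psi(s)\langle Qw,w\rangle\,ds\to\int\psi b\,d\mu\quad(\psi\in C_0^\infty(\R))
\]
for every semiclassical differential operator $Q$ with principal symbol $b$. The choice $Q=1$ gives the marginal. By Lemma~\ref{helm}~b), all semiclassical Sobolev norms of $\phi$ are bounded in $L^2_{\rm loc}(\R)$. So the corresponding convergence holds for $\phi$, $\sigma$ and differential operators on $\pO$.

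Let $b$ be real, polynomial in $\xi$, and of the form $b_0(x,\xi')+b_1(x,\xi')\xi_\nu$ near $\pO$. It is the principal symbol of an admissible operator $Q$. On $\pO$ we have $Qw=0$ and $\partial_\nu Qw=-ihQ_1\Delta w$. Since $w$ is clamped, Green's formula gives
\[
\langle P_0w,Qw\rangle=\langle QP_0w,w\rangle,\qquad\langle Qw,P_0w\rangle=\langle P_0Qw,w\rangle+4ih\langle Q_1\phi,\phi\rangle_\pO.
\]
Subtracting, we get
\[
\frac2h\Im\langle P_0w,Qw\rangle=\Big\langle\frac ih[P_0,Q]w,w\Big\rangle-4\langle Q_1\phi,\phi\rangle_\pO.
\]
The principal symbol of $\frac ih[P_0,Q]$ is $4|\xi|^2\xi\cdot\nabla_xb$. Hence \eqref{hyp} implies
\begin{equation}\label{poly}
\int(\partial_s+\xi\cdot\nabla_x)(\psi b)\,d\mu=\int\psi b_1\,d\sigma.
\end{equation}
Take $b=\beta(x)|\xi'|^{2k}\xi_\nu$ with a fixed cut-off $\beta$ equal to $1$ near $\pO$. As $|\xi'|\le1$ on $\supp\mu$, we find $\int\psi|\xi'|^{2k}\,d\sigma\le C_\psi(k+1)$ for all $k$. Therefore $|\xi'|\le1$ on $\supp\sigma$, and \eqref{poly} is \eqref{transport} for $\psi b$.

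By division in $\xi_\nu$, every polynomial in $\xi$ is the sum of a symbol of the above form and a multiple of $|\xi|^2-1$. Such a multiple contributes to neither side of \eqref{transport}. Approximation in $C^1$ finishes the proof.
\end{proof}

\section{Exponential stability and Gevrey regularity}

\begin{theorem}\label{main}
a) Assume \textup{(M)} or \textup{(GCC)}. If $a$ satisfies \textup{(R)}, then \eqref{res} holds with $\gamma=\frac12$. If $a$ satisfies \textup{(L)}, then \eqref{res} holds for every $\gamma<\frac12$.

b) For arbitrary $a$, estimate \eqref{res} holds with $\gamma=\frac14$ under \textup{(M)}, and with some $\gamma>0$ under \textup{(GCC)}.

c) In each of these cases, with $\gamma>0$, the semigroup is exponentially stable and of Gevrey order $1/\gamma$. More precisely, there is $\kappa>0$ such that for every $t_0>0$ and some $C=C(t_0)$,
\[
\|\A^k\TT(t)\|\le C^{k+1}(k!)^{1/\gamma}e^{-\kappa t}\quad(t\ge t_0,\ k=0,1,2,\dots).
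\]
\end{theorem}

\begin{proof}
Suppose that one of the assertions in a) or b) fails. By Lemmas~\ref{gen} and~\ref{red}, there are a sequence $h\to0$ and $u=u_h\in H_0^2(\Omega)$ with
\[
\|u\|=1,\qquad\eps:=\|Pu\|=o(h^{2-2\gamma}).
\]
For the last assertion of b), a diagonal sequence even satisfies $\eps=O(h^{2-\delta})$ for every $\delta>0$, and we then put $\gamma=\frac14$. In all cases Proposition~\ref{apriori} applies, and $\eps=o(h)$.

\textbf{(i)} \textit{The case of condition} (M). Let $X$ be the vector field from (M). By \eqref{mult}, $\langle P_0u,Q_Xu\rangle=o(h)$. In Lemma~\ref{rellich}, the boundary term (with its sign) is non-negative. By Proposition~\ref{apriori}~a), the second derivatives $h^2\partial_j\partial_lu$ tend to zero in $L^2(\omega)$. On the compact set $\overline\Omega\setminus\omega$, the quadratic form in the volume term is uniformly positive. Hence $\|h^2\Delta u\|\to0$, in contradiction to $\|h^2\Delta u\|^2=1+\Re\langle Pu,u\rangle\to1$.

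\textbf{(ii)} \textit{The case of condition} (GCC). As (M) always holds for $n=1$, let $n\ge2$. Put $w:=\Pi u$ and $r:=u-w$. Let $Q$ be admissible of order $m$, and let $z:=Qw$. On $\pO$ we have $z=0$, and $\|h\partial_\nu z\|_\pO\lesssim1$ by Lemma~\ref{helm}~b). Moreover,
\[
\|P_0z\|\le\|QP_0w\|+\|[P_0,Q]w\|\lesssim\eps^{1/2}+h.
\]
Green's formula gives
\[
\langle P_0w,z\rangle=\langle Pu,z\rangle-\langle r,P_0z\rangle+h\int_\pO h^2\Delta r\,h\partial_\nu\bar z\,dS-i\langle ah\nabla u,h\nabla z\rangle.
\]
Since $\|r\|_3\lesssim\eps^{1/2}$, the first three terms are $O(\eps+(h\eps)^{1/2})=o(h)$. The last one is bounded by
\[
C\eps^{1/2}\Big(h+\sum_{1\le|\alpha|\le m+1}\|a^{1/2}(h\partial)^\alpha w\|\Big).
\]
By Proposition~\ref{apriori}~b), this is $O(\eps^{1/2}h^\gamma)$ under (R) or (L), and $O(\eps^{1/2}h^{3^{-m}/2})$ for arbitrary $a$. By the choice of the sequence, it is $o(h)$ in each case.

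Thus the function $w/\|w\|$, which is constant in $s$, satisfies the assumptions of Proposition~\ref{prop}. Its measure $\mu$ is not zero. It vanishes over $\omega$, because $\|h\nabla w\|_\omega\to0$ and $|\xi|=1$ on $\supp\mu$. By Theorem~\ref{bdl}, some generalized ray never meets $\omega$. This contradicts (GCC), and a) and b) are proved.

\textbf{(iii)} \textit{Proof of} c). The argument is standard, cf.\ \cite{Ta}. By \eqref{res}, the Neumann series and contractivity, the resolvent exists and is bounded on and to the right of the curve $\Re z=-2\kappa(1+|\Im z|)^\gamma$, if $\kappa>0$ is small. We shift the contour in the Laplace inversion formula to this curve, first for data in $D(\A^2)$, and differentiate. This gives
\[
\|\A^k\TT(t)\|\le C^{k+1}\int_1^\infty\tau^ke^{-2\kappa t\tau^\gamma}\,d\tau\le C^{k+1}e^{-\kappa t}\int_0^\infty\tau^ke^{-\kappa t_0\tau^\gamma}\,d\tau
\]
for $t\ge t_0$. Stirling's formula yields the assertion.
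\end{proof}

\section{Optimality}

We first show that the exponents cannot be improved. The construction in part c) imitates the Borrmann effect from X-ray diffraction, in which a standing wave escapes absorption because its nodes lie on the absorbing planes.

\begin{theorem}\label{sharp}
a) If $a$ vanishes on a non-empty open set, then $\|(i\lambda-\A)^{-1}\|\ge c(1+|\lambda|)^{-1/2}$ for all $\lambda\in\R$. In particular, the semigroup is not analytic.

b) Let $\Omega=(-2,2)$ and $a=\rho\one_{\{|x|>1\}}$ with $\rho>0$, $\rho\ne2$. If $\|\A^k\TT(t)\|\le C^{k+1}(k!)^s$ for some $t>0$ and all $k$, then $s\ge2$.

c) Every $\Omega$ contains an open set $E$ which includes a collar of $\pO$ and such that, for $a=\one_E$ and some sequence $\lambda_j\to\infty$,
\[
\|(i\lambda_j-\A)^{-1}\|\ge\lambda_j^{-1/4}/\log\lambda_j.
\]
\end{theorem}

\begin{proof}
a) For a test function $\psi\ne0$ supported in the undamped set, we have $\|P(\psi e^{ix_1/h})\|\lesssim h$. Now apply Lemma~\ref{red}.

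b) We look for even eigenfunctions with eigenvalue $ik^2$, where $\Re k\to\infty$ and $\Im k$ is bounded. The equation $m^4-i\rho m^2-1=0$ has two distinct roots $m_1,m_2$ with negative real part. We take linear combinations of $\cos kx$ and $\cosh kx/\cosh k$ on $(0,1)$, and of $e^{km_l(x-1)}$ and $e^{km_l(2-x)}$, $l=1,2$, on $(1,2)$. At $x=1$ the vector
\[
\big(u,\ u'/k,\ u''/k^2,\ (u'''-ik^2au')/k^3\big)
\]
has to be continuous. For a solution $e^{km(x-1)}$, on either side, it equals $V(m):=(1,m,m^2,1/m)$. Up to a non-zero constant factor, the determinant of these four conditions and the two conditions at $x=2$ is therefore
\[
d_+e^{ik}+d_-e^{-ik}+O(e^{-c\Re k}),\qquad d_\pm:=\det\big(V(\pm i),V(1),V(m_1),V(m_2)\big).
\]
The numbers $d_\pm$ are non-zero multiples of Vandermonde determinants with distinct nodes. By Rouch\'e's theorem there are zeros $k_j=\pi j+O(1)$. The eigenvalues $z_j=ik_j^2$ satisfy $|z_j|\ge j^2$ and $\Re z_j\ge-Cj$ for large $j$. Hence $\|\A^j\TT(t)\|\ge j^{2j}e^{-Ctj}$, which forces $s\ge2$.

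c) Fix an open cube $K$ with $\overline K\subset\Omega$ and a real function $0\ne\psi\in C_0^\infty(K)$. Put $t:=x_1/h$, $\eta:=h^{1/2}$ and $S:=\{t:\operatorname{dist}(t,\pi\mathbb Z)<\eta\}$. We claim that, for small $h$,
\begin{equation}\label{cube}
0\le a\le1\ \text{ in }\Omega,\quad a=\one_S(t)\ \text{ in }K\quad\Longrightarrow\quad\Lambda(h)\ge c_Kh^{-3/2}.
\end{equation}
The function $g(t):=\eta^{-1}\one_S(t)\cos t=\sum_{m\text{ odd}}g_m\cos mt$ satisfies $|g_m|\le4/\pi$, and $g_1\ge1$ for small $h$. Consequently,
\[
V(t):=\sum_{m\ge3}\frac{mg_m}{m^4-1}\sin mt
\]
is bounded in $H^2(\R/2\pi\mathbb Z)$ uniformly in $h$, and $V''''-V=-g'-g_1\sin t$. Let $\beta:=4\partial_1\psi/g_1$ and $u:=\psi\cos t+h\beta V(t)$. Up to errors $O(h^2)$ in $\|\cdot\|_{-2}$, we have
\[
P_0u=4h\,\partial_1\psi\,\sin t+h\beta(V''''-V)=-h\beta g'(t)=-h\partial_1(h\beta g)+h^2(\partial_1\beta)g.
\]
Here $g=ag$ in $K$ and $\|g\|_K\lesssim\eta^{-1/2}$. Further, $\|a^{1/2}h\nabla u\|\lesssim\eta^{3/2}+h$, because $|\sin t|\le\eta$ on $S$. Thus
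\[
Pu=F+h\div(aY),\qquad\|F\|_{-2}\lesssim h^{7/4},\qquad\|a^{1/2}Y\|\lesssim h^{3/4},
\]
while $\|u\|$ is bounded above and below. Let $y$ solve $P\bar y=u$. By \eqref{diss}, $\|y\|_2\lesssim1+\Lambda(h)$ and $\|a^{1/2}h\nabla y\|\lesssim\Lambda(h)^{1/2}$. As $u$ is real and $P^*y=\overline{P\bar y}$, we obtain
\[
1\lesssim\|u\|^2=\langle Pu,y\rangle\lesssim h^{7/4}(1+\Lambda(h))+h^{3/4}\Lambda(h)^{1/2}.
\]
This proves \eqref{cube}.

Now choose disjoint cubes $K_j$ outside a collar of $\pO$, and $h_j\to0$ so small that \eqref{cube} applies and $c_{K_j}\ge1/\log h_j^{-2}$. Let $E$ be the union of the collar and the corresponding slabs in all $K_j$. The assertion follows from Lemma~\ref{red}.
\end{proof}

Finally, we return to the transmission problem, with the two materials in arbitrary position. Let $n\ge2$, let $\pO$ be smooth, and let $\Gamma\subset\Omega$ be a smooth compact hypersurface without boundary. Assume that $\Omega\setminus\Gamma$ is the disjoint union of non-empty open sets $\Omega_1,\Omega_2$ with $\Gamma=\partial\Omega_1\cap\partial\Omega_2$. We take $a=\rho\one_{\Omega_1}$ and $\omega=\overline\Omega\setminus\overline{\Omega_2}$.

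\begin{theorem}\label{nec}
Assume that no straight line has contact of infinite order with $\partial\Omega_2$. Then \eqref{res} holds with $\gamma=\frac12$ if and only if \textup{(GCC)} holds.
\end{theorem}

\begin{proof}
Sufficiency is part of Theorem~\ref{main}. Assume now that $\Lambda(h)\lesssim h^{-1}$ and that (GCC) fails. We will compare \eqref{plate} with the undamped plate which is clamped on all of $\partial\Omega_2$. The passage from a resolvent estimate to the evolution in step (iii) follows \cite{BZ}.

\textbf{(i)} \textit{Observation from the interface.} For $z\in H^4(\Omega_2)\cap H_0^2(\Omega_2)$, put
\[
J(z):=\|h^2\Delta z\|_\Gamma+\|h^3\partial_\nu\Delta z\|_\Gamma.
\]
Let $\tilde z$ be the trivial extension of $z$, and let $y\in H_0^2(\Omega)$ solve $P^*y=\tilde z$. Proposition~\ref{apriori}~a) and Lemma~\ref{helm}~a) apply to a fixed multiple of $h\bar y/\|z\|$ and give $\|y\|_{2,\Omega_1}\lesssim h^{-1/2}\|z\|$. Hence
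\[
\|y\|+\|y\|_\Gamma+\|h\partial_\nu y\|_\Gamma\lesssim h^{-1}\|z\|.
\]
Since $a\nabla\tilde z=0$, Green's formula in $\Omega_2$ shows
\[
\|z\|^2=\langle P\tilde z,y\rangle=\langle P_0z,y\rangle_{\Omega_2}+h\int_\Gamma\big(h^2\Delta z\,h\partial_\nu\bar y-h^3\partial_\nu\Delta z\,\bar y\big)\,dS.
\]
Thus $\|z\|\lesssim h^{-1}\|P_0z\|+J(z)$. Replacing $h$ by $h(1+\tau)^{-1/4}$, we get for small $h$
\begin{equation}\label{hautus}
\|z\|\lesssim h^{-1}\|(P_0-\tau)z\|+J(z)\quad(|\tau|\le\tfrac12).
\end{equation}

\textbf{(ii)} \textit{A wave packet which is not observed.} By the assumption on the contact, the generalized rays of $\Omega_2$ are unique and depend continuously on their initial data, see \cite[Section~24.3]{Ho}. Fix $T>0$. There is a ray of $\Omega_2$, starting at some $(x_0,\xi_0)$ with $x_0\in\Omega_2$, which for $|s|\le T$ is straight whenever it is near $\Gamma$. Indeed, a ray of $\Omega$ which avoids $\omega$ is a ray of $\Omega_2$ that is straight near $\Gamma$. If it contains no point of $\Omega_2$, then it lies in $\pO$, and a nearby ray starting in $\Omega_2$ stays away from $\Gamma$ for $|s|\le T$.

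From now on, $P_0$, $\Pi$ and $N$ refer to the component of $\Omega_2$ containing $x_0$. Take $\beta\in C_0^\infty(\R^n)$ with $\|\beta\|=1$, and let
\[
W(s,x):=h^{-n/8}\beta\Big(\frac{x-x_0-s\xi_0}{h^{1/4}}\Big)e^{ix\cdot\xi_0/h},\qquad w(s):=e^{-isP_0/(4h)}\frac{\Pi W(0)}{\|\Pi W(0)\|}.
\]
For small $|s|$ we have $\|P_0W\|\lesssim h^{3/4}$ and $\|(4hD_s+P_0)W\|\lesssim h^{3/2}$. By \eqref{pi} and Duhamel's formula, $\|w(s)-W(s)\|\to0$ for these $s$. Moreover, $\|P_0w(s)\|\lesssim h^{3/4}$ for all $s$, and the expression in \eqref{hyp} is identically zero. Integrating Lemma~\ref{rellich} in $s$, with $X\cdot\nu\ge1$, we see that $N(w)$ is bounded in $L^2_{\rm loc}(\R)$. So Proposition~\ref{prop} applies.

For small $|s|$, the measure $\mu$ lives on the chosen ray. By Theorem~\ref{bdl} and uniqueness, it is the measure $ds$ on the graph of this ray for all $s$. In \eqref{transport} we take $b=\psi(s)X(x)\cdot\xi$ on $\{|\xi|\le1\}$, where $0\le\psi\in C_0^\infty(-T,T)$ and $X$ is supported near $\Gamma$ with $X=\nu$ on $\Gamma$. The left-hand side is the integral of a derivative along the ray and vanishes. Hence $\sigma=0$ over $(-T,T)\times\Gamma$. Consequently, the semiclassical norm $\|\phi\|_{2,\Gamma}$ tends to zero in $L^2_{\rm loc}(-T,T)$.

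The function $q:=(h^2\Delta+1)w$ satisfies $(h^2\Delta-1)q=P_0w$, and on $\Gamma$ we have $q=2\phi$ and $h\partial_\nu q=h^3\partial_\nu\Delta w$. Let $\beta_1$ be a cut-off equal to $1$ near $\Gamma$ and vanishing near $\pO$. The elliptic estimate for the Dirichlet problem gives $\|\beta_1q\|_2\lesssim h^{3/4}+h^{1/2}\|\phi\|_{2,\Gamma}$. By the trace inequality, $J(w)\to0$ in $L^2_{\rm loc}(-T,T)$.

\textbf{(iii)} \textit{Conclusion.} Fix $0\ne\psi\in C_0^\infty(-1,1)$ and set $z(s):=\psi(s/T)w(s)$. We take the Fourier transform in $s$ which turns $-4hD_s$ into $\tau$. We use \eqref{hautus} for $|\tau|\le\frac12$ and the bound $1\le2|\tau|$ otherwise. With norms in $L^2(ds)$, Plancherel's theorem yields
\[
\|z\|\le C\big(h^{-1}\|(P_0+4hD_s)z\|+\|J(z)\|+\|hD_sz\|\big),
\]
where $C$ does not depend on $T$. The last two terms tend to zero as $h\to0$. What remains is $T^{1/2}\|\psi\|\le4CT^{-1/2}\|\psi'\|$, which is false for large $T$.
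\end{proof}

\begin{remark}
We have not decided whether $\gamma=\frac12$ is attained for all Lipschitz interfaces, nor which exponent is optimal for a general bounded coefficient under (GCC) alone. The optimality of the resolvent exponent $\frac12$ holds in general, but that of the Gevrey order $2$ is shown only for the beam in Theorem~\ref{sharp}~b). Theorem~\ref{nec} characterizes the sharp estimate and does not claim that (GCC) is necessary for exponential stability.
\end{remark}

\end{document}
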